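\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\Aut}{\operatorname{Aut}}
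\newcommand{\MW}{\operatorname{MW}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Sw}{\operatorname{Sw}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}

\title[Base changes of rational elliptic surfaces]{Unbounded Mordell--Weil ranks of base changes of rational elliptic surfaces in characteristic 2}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every jacobian rational elliptic surface over an algebraically closed field of characteristic $2$ acquires arbitrarily large Mordell--Weil rank after a separable base change $\bbP^1\to\bbP^1$. The same holds for a general elliptic K3 surface with a cuspidal fiber. The surfaces need not be defined over a finite field. As an application, we obtain elliptic surfaces over $\bbP^1$ with arbitrarily large free abelian groups of automorphisms that cannot be defined over any field of transcendence degree less than $17$.
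\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $f:S\to\bbP^1$ be a jacobian elliptic surface over an algebraically closed field $\Bbbk$, and let $E$ be its generic fiber, an elliptic curve over $\Bbbk(t)$. The Mordell--Weil group $\MW(S)=E(\Bbbk(t))$ acts on $S$ by translations. For rational $S$, Dolgachev and Martin \cite{DM} describe $\Aut(S)$ in all characteristics in terms of this group, which has rank at most $8$. Given a non-constant $\phi\in\Bbbk(u)$, write $S_\phi\to\bbP^1$ for the relatively minimal model of the pull-back of $f$ along $t=\phi(u)$. We call $S_\phi$ a \emph{rational base change} of $S$. In this paper, we study how large the translation groups $\MW(S_\phi)=E(\Bbbk(u))$ can be for a fixed surface $S$.

\subsection{Rational elliptic surfaces}
In characteristic $2$, there is never a bound.

\begin{theorem}\label{thm:rational}
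Let $S$ be a jacobian rational elliptic surface over an algebraically closed field $\Bbbk$ of characteristic $2$, and let $r\ge1$.
\begin{enumerate}
\item There is a separable $\phi\in\Bbbk(u)$ such that $\rk\MW(S_\phi)\ge r$.
\item If the $j$-invariant of $S$ is not constant, then $\phi$ can be chosen to be a Galois cover with group $(\bbZ/2\bbZ)^m$, $m\le r$, that is branched over a single point.
\end{enumerate}
\end{theorem}

\begin{remark}
Let us compare this with earlier work.
\begin{enumerate}
\item Ranks over $\bar\bbF_p(t)$ are unbounded by Tate and Shafarevich \cite{TS}, and by Shioda \cite{Shioda} and Ulmer \cite{Ulmer02} in the non-isotrivial case. Ulmer \cite{Ulmer07} and Pries and Ulmer \cite{PU} obtain unbounded analytic rank in Kummer and Artin--Schreier towers of a given curve over $\bbF_q(t)$, under a parity condition on its conductor. The latter paper, which also finds large Mordell--Weil groups for special curves, is the closest to ours. These general results require a finite field of constants. Theorem \ref{thm:rational} concerns the Mordell--Weil rank itself, and it includes the very general rational elliptic surface, with its $8$ transcendental moduli.
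\item Base change along rational bisections is the standard way to raise the rank of a rational elliptic surface by a small amount, see \cite{Salgado} and \cite{LS}. In characteristic different from $2$, the compositum of three independent double covers of $\bbP^1$ has positive genus, so this process soon leaves the class of rational base changes.
\end{enumerate}
\end{remark}

\subsection{Elliptic K3 surfaces with a cuspidal fiber}
Consider a Weierstrass equation
\begin{equation}\label{eq:W}
y^2+(a_1x+a_3)y=x^3+a_2x^2+a_4x+a_6,\qquad a_i\in\Bbbk[t].
\end{equation}
The conditions
\begin{equation}\label{eq:K}
\begin{gathered}
\deg a_1=1,\quad \deg a_3=5,\quad \deg a_4=7,\\
\deg a_2\le 3,\quad \deg a_6\le 11,\quad \gcd(a_1,a_3)=1
\end{gathered}
\end{equation}
describe the general jacobian elliptic K3 surface in characteristic $2$ with a cuspidal fiber over $t=\infty$. These surfaces have $17$ moduli, one less than all jacobian elliptic K3 surfaces.

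\begin{theorem}\label{thm:K3}
Let $S$ be given by \eqref{eq:W} and \eqref{eq:K} over an algebraically closed field $\Bbbk$ of characteristic $2$. Then, for every $r$, there is a separable additive polynomial $\phi\in\Bbbk[u]$ such that $\rk\MW(S_\phi)\ge r$.
\end{theorem}

\begin{corollary}\label{cor:applications}
Let $\Bbbk$ be algebraically closed of characteristic $2$ and let $r\ge1$.
\begin{enumerate}
\item Every elliptic fibration on a rational surface or an Enriques surface, jacobian or not, has a separable rational base change whose automorphism group contains $\bbZ^r$.
\item If $\Bbbk$ has infinite transcendence degree over $\bbF_2$, then there is a non-isotrivial jacobian elliptic fibration over $\bbP^1_\Bbbk$ of Mordell--Weil rank at least $r$ that cannot be defined over a subfield of transcendence degree less than $17$.
\end{enumerate}
\end{corollary}

\subsection{Perfect ground fields}
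In the presence of an additive fiber, no extension of the ground field is needed.

\begin{theorem}\label{thm:perfect}
Let $S$ be a jacobian, geometrically rational elliptic surface over a perfect field $k$ of characteristic $2$, with generic fiber $E$. Assume that $S$ has non-constant $j$-invariant and a fiber of additive type. Then, for every $r$, there is a separable $\phi\in k(u)$ such that $E$ has rank at least $r$ over $k(u)$, where $t=\phi(u)$.
\end{theorem}

\subsection{Strategy of the proof}
The double covers $w^2+w=\gamma t$ are all branched over $t=\infty$ only, and the compositum of any finite number of them is again rational. So it suffices to find infinitely many $\gamma$ for which the corresponding quadratic twist of $E$ has positive rank. If $S$ is rational with an additive fiber over $\infty$, the twists are again rational surfaces, and their ranks can be read off from their conductors. In the other cases, they form a one-parameter family of K3 surfaces, and we have to show that its Picard number jumps infinitely often. For this, we specialize $S$ to a finite field, where the sign of the functional equation and the Tate conjecture provide infinitely many jumps. Each new section deforms in codimension at most one. The irreducibility of the $\ell$-adic Fourier transform and a congruence modulo $2$ show that it does not deform in the direction of $\gamma$ alone. Hence it deforms back to $S$.

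Fiber products of Artin--Schreier curves were used to construct Jacobians with many elliptic factors in \cite{GV} and \cite{BDS}; see also \cite{Elkies}. The idea of finding extra curves over a finite field by parity and then deforming them comes from Bogomolov, Hassett and Tschinkel \cite{BHT} and Li and Liedtke \cite{LL}. The determinant character is used to force jumps of the Picard number in \cite{CEJ}. For a general theorem on such jumps over complete curves in characteristic $p\ge5$, see \cite{MST}.

\begin{remark}
We do not settle the corresponding problem in any other characteristic. In particular, our method gives no information on whether ranks over $\bbC(t)$ are bounded. We also do not know whether Theorem \ref{thm:perfect} holds over imperfect fields.
\end{remark}

\begin{convention}
From now on, all ground fields have characteristic $2$, the field $\Bbbk$ is algebraically closed, and $\ell$ is an odd prime. Elliptic surfaces are relatively minimal and have at least one singular fiber. This includes the surfaces $S_\phi$ in the theorems above, so all Mordell--Weil groups that occur are finitely generated.
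\end{convention}

\section{Generalities}

\subsection{Weierstrass equations}
We refer to \cite{SS} for the standard facts on elliptic surfaces. The discriminant and $j$-invariant of \eqref{eq:W} are
\begin{equation}\label{eq:disc}
\Delta=a_1^4(a_1^2a_6+a_1a_3a_4+a_2a_3^2+a_4^2)+a_1^3a_3^3+a_3^4,\qquad j=a_1^{12}/\Delta .
\end{equation}
A Weierstrass cubic over a field is ordinary or nodal if $a_1\neq0$, supersingular if $a_1=0\neq a_3$, and cuspidal if $a_1=a_3=0$.

We say that \eqref{eq:W} has \emph{height at most $h$} if $\deg a_i\le hi$ for all $i$. If $h=1$, the corresponding surface is rational or a product, and every jacobian rational elliptic surface arises in this way. If $h=2$, it may also be a K3 surface.

Let $V$ be the local system of the groups $H^1(-,\bar\bbQ_\ell)$ of the smooth fibers. The conductor exponent $f_v$ at $v\in\bbP^1(\Bbbk)$ equals $0$, $1$, or $2+\Sw_v(V)$, according to whether the fiber is smooth, multiplicative, or additive. Here $\Sw_v$ is the Swan conductor. By Ogg's formula, the minimal discriminant has order $f_v+m_v-1$ at $v$, where $m_v$ is the number of components of the fiber. Together with the Shioda--Tate formula, this gives
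\begin{equation}\label{eq:rank}
\rk\MW(S)=\sum_v f_v-4\qquad\text{if $S$ is rational.}
\end{equation}

\subsection{Artin--Schreier twists}
For $d\in\Bbbk(t)$, the twist $E^d$ is given by
\begin{equation}\label{eq:twist}
y^2+(a_1x+a_3)y=x^3+(a_2+da_1^2)x^2+a_4x+(a_6+da_3^2).
\end{equation}
It has the same discriminant as $E$. After adjoining a root $w$ of $w^2+w=d$, the substitution $y\mapsto y+w(a_1x+a_3)$ identifies $E^d$ with $E$.

We write $E_\gamma:=E^{\gamma t}$ for a constant $\gamma$. Its local system is $V_\gamma=V\otimes\calL_\gamma$, where $\calL_\gamma$ is the sign character of the cover $w^2+w=\gamma t$. The sheaf $\calL_\gamma$ is lisse on $\bbA^1$ and has break $1$ at $\infty$ if $\gamma\ne0$. In particular, $E$ and $E_\gamma$ have the same geometric fibers over $\bbA^1$.

The summands of the break decomposition of $V_\gamma$ at $\infty$ (see \cite[Chapter 1]{Katz}) are mutually orthogonal for the Weil pairing, so they have even dimension. Thus $V_\gamma$ has a single break $\beta(\gamma)$. If $\beta(\gamma)>0$, then $f_\infty(E_\gamma)=2+2\beta(\gamma)$.

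\begin{lemma}\label{lem:breaks}
The following hold.
\begin{enumerate}
\item We have $\beta(\gamma)\ge1$ for all but at most one $\gamma\in\Bbbk$.
\item If $\beta(0)>1$, then $\beta(\gamma)=\beta(0)$ for all $\gamma\in\Bbbk$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $V_{\gamma'}=V_\gamma\otimes\calL_{\gamma+\gamma'}$. The tensor product of two representations with different breaks has the larger of the two as its only break \cite[Lemma 1.3]{Katz}. Both claims follow.
\end{proof}

\subsection{Additive covers}
The next lemma is a form of Ore's classical duality for additive polynomials.

\begin{lemma}\label{lem:cover}
Let $k$ be a perfect field and let $\Lambda\subset\bar k$ be an additive subgroup of order $2^m$ that is stable under $\Gal(\bar k/k)$. Then there is a separable additive polynomial $\phi\in k[u]$ of degree $2^m$ such that, for every $\gamma\in\Lambda$,
\[
\gamma\phi(u)=w_\gamma^2+w_\gamma\quad\text{for some } w_\gamma\in k(\gamma)[u].
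\]
\end{lemma}

\begin{proof}
Write $P(X)=\prod_{\gamma\in\Lambda}(X-\gamma)=\sum_{i=0}^m c_iX^{2^i}$. Then $c_i\in k$, $c_m=1$, and $c_0\neq0$. Define $b_i\in k$ by $b_i^{2^{m-i}}=c_{m-i}$, and set $\phi=\sum_{i=0}^m b_iu^{2^i}$. Since $b_0=1$ and $b_m\ne0$, this polynomial is separable of degree $2^m$.

Modulo elements $w^2+w$ with $w\in k(\gamma)[u]$, we have
\[
\gamma\phi(u)\equiv\Big(\sum_{i=0}^m(\gamma b_i)^{1/2^i}\Big)u .
\]
The $2^m$-th power of the coefficient on the right is $P(\gamma)=0$.
\end{proof}

\begin{proposition}\label{prop:criterion}
Let $k$ be perfect and let $E$ be an elliptic curve over $k(t)$ such that every $E_\gamma$, $\gamma\in\bar k$, has a singular fiber. Assume that the set
\[
\Gamma(E):=\{\gamma\in\bar k:\ \rk E_\gamma(k(\gamma)(t))>0\}
\]
is infinite. Then, for every $r$, there is a separable additive polynomial $\phi\in k[u]$ such that the pull-back of $E$ along $t=\phi(u)$ has a singular fiber and has rank at least $r$ over $k(u)$. If $k=\bar k$, one can take $\deg\phi\le2^r$.
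\end{proposition}

\begin{proof}
Choose $\gamma_1,\dots,\gamma_r\in\Gamma(E)$ in distinct Galois orbits. Let $\Lambda$ be the group generated by their conjugates, and take $\phi$ as in Lemma \ref{lem:cover}. The extension $\bar k(u)/\bar k(t)$ is Galois, and its group $G\cong(\bbZ/2\bbZ)^m$ consists of the translations by the roots of $\phi$.

A non-zero multiple of $t$ is not of the form $w^2+w$ in $\bar k(t)$. Hence the $w_\gamma$ define $2^m$ distinct characters of $G$, and the decomposition into eigenspaces reads
\begin{equation}\label{eq:decomposition}
E(\bar k(u))\otimes\bbQ=\bigoplus_{\gamma\in\Lambda}E_\gamma(\bar k(t))\otimes\bbQ .
\end{equation}
The group $\Gal(\bar k/k)$ permutes the summands as it permutes $\Lambda$. A point of infinite order in $E_{\gamma_i}(k(\gamma_i)(t))$ gives a point of $E(k(\gamma_i)(u))$. Its trace to $k(u)$ has non-zero components exactly in the summands indexed by the conjugates of $\gamma_i$. So the $r$ traces are independent.

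Suppose that the pull-back has no singular fiber. Then the geometric monodromy group of $V$ is a quotient of $G$ contained in $\mathrm{SL}_2(\bar\bbQ_\ell)$, so it lies in $\{\pm1\}$. Thus $V_\gamma$ is trivial for some $\gamma\in\Lambda$, and $E_\gamma$ has no singular fiber, contrary to our assumption.
\end{proof}

\section{Rational surfaces with an additive fiber}

In this section, $S$ is a jacobian rational elliptic surface with a fiber of additive type, which we place over $t=\infty$.

\subsection{Algebraically closed ground fields}

\begin{proposition}\label{prop:additive}
Let $n=\sum_{v\neq\infty}f_v(E)$. Then the following hold.
\begin{enumerate}
\item For all but at most one $\gamma\in\Bbbk$, we have $\rk E_\gamma(\Bbbk(t))\ge n$.
\item If $n=0$ and $\MW(S)$ is infinite, then every $E_\gamma$ has a singular fiber and positive rank.
\end{enumerate}
\end{proposition}

\begin{proof}
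Choose an equation of height at most $1$. Its fiber over $\infty$ is cuspidal, so $a_1$ is constant and $\deg a_3\le2$. By \eqref{eq:twist}, every $E_\gamma$ also has height at most $1$.

If $\beta(\gamma)\ge1$, then $E_\gamma$ has a singular fiber over $\infty$, so it defines a rational surface. By \eqref{eq:rank}, its rank is $n+2\beta(\gamma)-2$. Now (1) follows from Lemma \ref{lem:breaks} (1). In the situation of (2), Formula \eqref{eq:rank} gives $f_\infty(E)>4$. Hence $\beta(0)>1$, and we apply Lemma \ref{lem:breaks} (2).
\end{proof}

This leaves the extremal surfaces with exactly one singular fiber. By Lang's classification \cite{Lang}, they are
\begin{equation}\label{eq:exceptions}
y^2+y=x^3+t\qquad\text{and}\qquad y^2+xy=x^3+tx^2+\lambda,\quad\lambda\in\Bbbk^\times .
\end{equation}
These are Cases 7 and 10 in \cite[Section 6.1]{DM}, where they appear because of their positive-dimensional groups of cohomologically trivial automorphisms. For them, we make a preliminary base change.

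\begin{proposition}\label{prop:additivemain}
Theorem \ref{thm:rational} holds if $S$ has a fiber of additive type.
\end{proposition}

\begin{proof}
If $S$ is not one of the surfaces \eqref{eq:exceptions}, we combine Propositions \ref{prop:additive} and \ref{prop:criterion}. The surfaces \eqref{eq:exceptions} have constant $j$-invariant, so for them only Claim (1) has to be proved.

For the first one, put $t=s^3$. The equation $y^2+y=x^3+s^3$ defines a rational surface whose only singular fiber is additive and lies over $\infty$. Its section $(s,0)$ corresponds to the identity map from the curve $w^2+w=s^3$ to the curve $y^2+y=x^3$, so it has infinite order. Thus Proposition \ref{prop:additive} (2) applies to this surface.

The second one is the twist $A^t$ of the ordinary elliptic curve $A:y^2+xy=x^3+\lambda$. Put $t=s+1/s$ and twist by $\gamma s$. We obtain $A^{\mu s+1/s}$ with $\mu=1+\gamma$, which has a singular fiber over $s=0$. For $\mu\neq0$, the substitution $X=\mu s$, $Y=\mu sw$ identifies the double cover $w^2+w=\mu s+1/s$ with the elliptic curve
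\[
C_\mu:\ Y^2+XY=X^3+\mu X,\qquad j(C_\mu)=\mu^{-2},
\]
and the covering involution with $-1$. So an isogeny $C_\mu\to A$ gives a point of infinite order on $A^{\mu s+1/s}$. Since $A$ is ordinary, it is isogenous to infinitely many pairwise non-isomorphic curves, and each of them is some $C_\mu$. We conclude by Proposition \ref{prop:criterion}, applied over $\Bbbk(s)$.
\end{proof}

\begin{example}
Let $b\in\Bbbk[t]$ be any separable polynomial of degree $6$, and let $S$ be given by $y^2+xy=x^3+b(t)$. Then $\Delta=b$ and $n=6$. By \eqref{eq:decomposition} and Proposition \ref{prop:additive}, every $\phi$ of degree $2^m$ as in Lemma \ref{lem:cover} satisfies $\rk\MW(S_\phi)\ge6(2^m-1)$.
\end{example}

\subsection{Perfect ground fields}

\begin{proof}[Proof of Theorem \ref{thm:perfect}]
Choose an equation of height at most $1$ over $k$. Since $j\neq0$, the coefficient $a_1$ is a non-zero linear form on $\bbP^1$, and the additive fiber lies over its zero. This point is $k$-rational, and we move it to $\infty$. As $j=a_1^{12}/\Delta$ is not constant, there is a multiplicative fiber over $\bbA^1$. In particular, all $E_\gamma$ define rational surfaces.

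Now let $\gamma$ be a variable. Apply Proposition \ref{prop:additive} (1) over the algebraic closure $\Omega$ of $k(\gamma)$. Since all transcendental elements of $\Omega$ are conjugate over $k$, the curve $E_\gamma$ has a point $P$ of infinite order over $M(t)$ for some finite extension $M/k(\gamma)$. Multiplication by $2^e$ factors through the $e$-th relative Frobenius. So, after replacing $P$ by $2^eP$, we may assume that $M/k(\gamma)$ is separable.

Write $M=k(\gamma,z)$ with $z$ transcendental over $k$, and let $N\subset\bbA^2_k$ be a locally closed integral curve with coordinates $(\gamma,z)$ and function field $M$. There is an integer $c>0$ that kills the torsion of the Mordell--Weil group of every rational elliptic surface \cite[Chapter 8]{SS}. Shrink $N$ so that $cP$ specializes to a non-zero point at every closed point $\nu\in N$. Then $E_{\gamma(\nu)}$ has positive rank over $k(\nu)(t)$.

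By Proposition \ref{prop:criterion}, it remains to find infinitely many $\nu$ with $k(\nu)=k(\gamma(\nu))$. If $k$ is infinite, take the points with $z(\nu)\in k$. If $k=\bbF_q$, let $d$ run through the multiples of the degree over $k$ of the constant field of $M$. By the Weil bound, $N$ has at least $q^d-O(q^{d/2})$ points over $\bbF_{q^d}$. The coordinate $\gamma$ generates $\bbF_{q^d}$ over $k$ for all but $O(q^{d/2})$ of them.
\end{proof}

\section{Twists over finite fields}

We treat the semistable rational surfaces and the K3 surfaces of Theorem \ref{thm:K3} together.

\begin{definition}
An equation \eqref{eq:W} over a field is \emph{of type} (K) if it satisfies \eqref{eq:K}. It is \emph{of type} (R) if it has height at most $1$ and
\[
\deg a_1=1,\qquad \deg\Delta=12,\qquad \gcd(a_1,a_3)=1,\qquad \theta_1+\dots+\theta_n\neq0 .
\]
In both cases, $\theta_1,\dots,\theta_n$ denote the distinct roots of $\Delta$ in an algebraic closure.
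\end{definition}

\begin{lemma}\label{lem:types}
The following hold over $\Bbbk$.
\begin{enumerate}
\item Every jacobian rational elliptic surface without additive fibers has an equation of type {\rm(R)}.
\item For both types, every $E_\gamma$ has height at most $2$. Its singular fibers over $\bbA^1$ are multiplicative and lie over $\theta_1,\dots,\theta_n$, and $n\ge1$.
\item For type {\rm(R)}, we have $\Sw_\infty(V_\gamma)=2$ for all $\gamma\ne0$.
\item For type {\rm(K)}, there is a $\gamma_0$ such that $\Sw_\infty(V_{\gamma_0})=1$ and $\Sw_\infty(V_\gamma)=2$ for all $\gamma\neq\gamma_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), note that the forms $a_1$ and $a_3$ have no common zero on $\bbP^1$. Let $s$ be a coordinate in which the singular fibers lie over finite points $s_1,\dots,s_n$. Choose $s_0$ different from the $s_i$ and from the zero of $a_1$, and such that $\sum_i1/(s_i-s_0)\neq0$. Then $t=1/(s-s_0)$ is as required.

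In (2), the bound on the height follows from \eqref{eq:twist}. By \eqref{eq:disc}, the discriminant is prime to $a_1$, and it has degree $20$ for type (K). This gives the other assertions. Claim (3) holds because $V$ is unramified at $\infty$.

For (4), let $\gamma_0$ be the unique constant with $\deg(a_6+\gamma_0ta_3^2)\le10$. At $\infty$, the coefficients $t^{-2i}a_i$ of $E_\gamma$ have valuation exactly $1$ for $i=1,3,4$ and at least $1$ for $i=2$. For $i=6$, the valuation is $1$ if $\gamma\neq\gamma_0$ and at least $2$ if $\gamma=\gamma_0$. The discriminant has valuation $4$. By Tate's algorithm, the fiber is of type $II$ for $\gamma\ne\gamma_0$ and of type $III$ for $\gamma=\gamma_0$. Ogg's formula gives $f_\infty=4$ and $f_\infty=3$, respectively.
\end{proof}

For the rest of this section, $E$ is given by an equation of type (R) or (K) over a finite field $\bbF$ that contains the $\theta_i$.

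\subsection{The Fourier transform}
Let $\calG$ be the middle extension of $V$ to $\bbA^1$, that is, its direct image from the locus of smooth fibers. For $t\in\bbF_q\supseteq\bbF$, the trace of Frobenius on $\calG_t$ is
\[
\tau(t)=q+1-\#W_t(\bbF_q),
\]
where $W_t$ is the Weierstrass cubic over $t$. Since $j$ is not constant, $V$ is geometrically irreducible \cite[Lemme 3.5.5]{Deligne}.

We use the following theorem, see \cite[Theorems 8.2.5 and 8.4.1]{Katz}. The Fourier transform of a geometrically irreducible middle extension sheaf $\calG$ on $\bbA^1$ of generic rank at least $2$ is again a geometrically irreducible middle extension sheaf $\calH$ on $\bbA^1$. Its geometric stalks are
\[
\calH_\gamma=H^1_c(\bbA^1,\calG\otimes\calL_\gamma),
\]
and the corresponding groups $H^0_c$ and $H^2_c$ vanish. In our situation, the Grothendieck--Ogg--Shafarevich formula and the trace formula give
\begin{align}
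\dim\calH_\gamma&=n+\Sw_\infty(V_\gamma)-2,\label{eq:dim}\\
\Tr(\mathrm{Frob}_q\mid\calH_\gamma)&=-\sum_{t\in\bbF_q}(-1)^{\Tr_{\bbF_q/\bbF_2}(\gamma t)}\,\tau(t)\qquad(\gamma\in\bbF_q).\label{eq:trace}
\end{align}

Assume that $\Sw_\infty(V_\gamma)>0$. By Lemma \ref{lem:types}, this excludes only $\gamma=0$ for type (R). Then $V_\gamma$ has no inertia invariants at $\infty$, so $\calH_\gamma$ is the first cohomology group of the middle extension of $V_\gamma$ to $\bbP^1$. This has three standard consequences.
\begin{itemize}
\item[(a)] By Poincar\'e duality, $\calH_\gamma(1)$ carries a Galois-invariant non-degenerate symmetric bilinear form.
\item[(b)] If $\Omega$ is the algebraic closure of $\bbF(\gamma)$, the Kummer map embeds $E_\gamma(\Omega(t))\otimes\bar\bbQ_\ell$ Galois-equivariantly in $\calH_\gamma(1)$.
\item[(c)] If $\gamma\in\bbF_q$, then $L(E_\gamma/\bbF_q(t),s)=\det(1-q^{-s}\mathrm{Frob}_q\mid\calH_\gamma)$.
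\end{itemize}

\begin{proposition}\label{prop:generic}
If $\gamma$ is transcendental over $\bbF$ and $\Omega$ is the algebraic closure of $\bbF(\gamma)$, then $E_\gamma(\Omega(t))$ is finite.
\end{proposition}

\begin{proof}
Suppose that there is a point of infinite order. It is defined over a finite extension of $\bbF(\gamma)$. By (b), the generic stalk of $\calH(1)$ contains a non-zero vector whose stabilizer in the absolute Galois group of $\bbF(\gamma)$ is open. The vectors with open stabilizer form a subrepresentation, so by irreducibility the Galois group acts on $\calH(1)$ through a finite quotient.

Thus, at a point of $\bbA^1(\bbF_q)$ where $\calH$ is lisse, the eigenvalues of Frobenius on $\calH$ are $q$ times roots of unity. Such points exist for large $q$, and at such a point the integer \eqref{eq:trace} is even.

On the other hand, $\tau(t)$ is odd if $W_t$ is ordinary or nodal, and even if $W_t$ is supersingular. So $\tau(t)$ is odd exactly when $a_1(t)\ne0$. Since $a_1$ has degree $1$, the sum \eqref{eq:trace} has exactly $q-1$ odd terms. Hence it is odd, a contradiction.
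\end{proof}

\subsection{Twists of positive rank}
If an elliptic curve over $\bbF_q(t)$ has height at most $2$, then its rank equals the order of vanishing of its $L$-function at $s=1$. This is equivalent to the Tate conjecture for the corresponding surface. For elliptic K3 surfaces, it is the theorem of Artin and Swinnerton-Dyer \cite{ASD}; see \cite[Lecture 1, \S12]{Ulmer11}, and \cite{KM} for arbitrary K3 surfaces in characteristic $2$.

\begin{proposition}\label{prop:jumps}
There are infinitely many $\gamma\in\bar\bbF$ such that $E_\gamma(\bar\bbF(t))$ has positive rank.
\end{proposition}

\begin{proof}
By the theorem just recalled, it suffices to find infinitely many $\gamma$ such that $L(E_\gamma/\bbF_q(t),1)=0$ for some finite field $\bbF_q\supseteq\bbF(\gamma)$.

\smallskip
\noindent\underline{Type (R).}
Let $\gamma\in\bbF_q^\times$. We compare the local root numbers of $E$ and $E_\gamma$ over $\bbF_q(t)$. At the finite places of good reduction, both are $1$. At $\infty$, the curve $E$ has good reduction, so its twist by the local quadratic character $\chi$ has root number $\chi(-1)$. This equals $1$, because $-1=1$ in characteristic $2$.

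At $\theta_i$, the root number is $-1$ for split and $1$ for non-split multiplicative reduction. Twisting interchanges these two cases exactly when $\Tr_{\bbF_q/\bbF_2}(\gamma\theta_i)=1$. So the global root numbers satisfy
\[
w(E_\gamma)=(-1)^{\Tr_{\bbF_q/\bbF_2}(\gamma(\theta_1+\dots+\theta_n))}\,w(E).
\]
As $\sum\theta_i\ne0$, we have $w(E_\gamma)=-1$ for at least $q/2-1$ elements $\gamma\in\bbF_q^\times$. For these, the $L$-function vanishes at $s=1$. Now let $q$ grow.

\smallskip
\noindent\underline{Type (K).}
By \eqref{eq:dim} and Lemma \ref{lem:types} (4), the sheaf $\calH$ has generic rank $n$, while its stalk at $\gamma_0$ has dimension $n-1$. Since $\calH$ is a middle extension, the invariants of the inertia group at $\gamma_0$ form a hyperplane in the generic stalk. A non-trivial orthogonal transformation that fixes a hyperplane pointwise is a reflection. By (a), the character $\det\calH(1)$ therefore has image $\{\pm1\}$.

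By Chebotarev's theorem, there are infinitely many closed points $\gamma$ whose Frobenius element $g$ satisfies $\det(-g\mid\calH_\gamma(1))=-1$. An orthogonal transformation with this property has the eigenvalue $1$. By (c), the $L$-function vanishes at $s=1$.
\end{proof}

\section{Deforming sections}

We now return to an arbitrary algebraically closed field $\Bbbk$.

\begin{theorem}\label{thm:jumps}
Let $E$ be given by an equation of type {\rm(R)} or {\rm(K)} over $\Bbbk$. Then $E_\gamma(\Bbbk(t))$ has positive rank for infinitely many $\gamma\in\Bbbk$.
\end{theorem}

\subsection{The scheme of sections}
Choose a finitely generated $\bar\bbF_2$-subalgebra $R\subset\Bbbk$ that contains the coefficients of the $a_i$ and the roots $\theta_i$. After localizing $R$, we may assume that $B=\Spec R$ is smooth, that the $\theta_i$ remain distinct at all points of $B$, and that the equation is of the same type at all points of $B$. At a closed point $b\in B$, the equation is defined over a finite field, so the results of the previous section apply to it.

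Let $T=B\times\bbG_m$, with coordinate $\gamma$ on the second factor. We view the $i$-th Weierstrass coefficient of $E_\gamma$ as a section of $\calO_{\bbP^1}(2i)$. This defines a family of Weierstrass cubics $\calW\to\bbP^1_T$. The smooth locus $\calW^\sharp$ of this morphism is a smooth commutative group scheme over $\bbP^1_T$ with Lie algebra $\calO(-2)$.

Let $\Sigma\to T$ be the scheme of sections of $\calW^\sharp\to\bbP^1_T$. It is open in the relative Hilbert scheme of $\calW$, and it is a separated group scheme locally of finite type over $T$. The normal bundle of every section is $\calO_{\bbP^1}(-2)$, which has $h^0=0$ and $h^1=1$. By the deformation theory of the Hilbert scheme \cite[Section I.2]{Kollar}, for every closed point $z\in\Sigma$ over $(b,\gamma)\in T$ we have
\begin{equation}\label{eq:local}
\widehat\calO_{\Sigma,z}\cong\widehat\calO_{T,(b,\gamma)}/(g)
\end{equation}
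for a single element $g$. In particular, $\Sigma\to T$ is unramified, and every irreducible component of $\Sigma$ has dimension at least $\dim T-1=\dim B$.

\begin{lemma}\label{lem:dominant}
Let $z\in\Sigma$ be a closed point that represents a section of infinite order, and let $Z$ be an irreducible component of $\Sigma$ through $z$, with its reduced structure. Then $Z\to B$ is dominant and generically finite, and the generic point of $Z$ represents a section of infinite order.
\end{lemma}

\begin{proof}
For each $c\ge1$, the sections killed by $c$ form a closed subset of $\Sigma$. So every point that specializes to $z$ represents a section of infinite order.

Let $b\in B$ be the image of $z$. Suppose that the fiber $\Sigma_b$ contains an irreducible curve through $z$. Since $\Sigma\to T$ is unramified, this curve dominates $\{b\}\times\bbG_m$. Its generic point is then a point of infinite order on the twist, by a transcendental $\gamma$, of the elliptic curve over $b$. This contradicts Proposition \ref{prop:generic}.

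Hence $z$ is isolated in its fiber, so $Z$ is generically finite over the closure of its image in $B$. As $\dim Z\ge\dim B$, this closure is $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:jumps}]
Suppose that $\Gamma(E)\subset\Bbbk$ is finite. Choose a non-zero polynomial $G\in R[X]$ that vanishes at all elements of $\Gamma(E)$ that are algebraic over $\Frac R$. Choose a closed point $b\in B$ at which the specialization $G_b$ is not zero. By Proposition \ref{prop:jumps}, there is a $\gamma_1\in\bar\bbF_2^\times$ with $G_b(\gamma_1)\ne0$ such that the elliptic curve over $(b,\gamma_1)\in T$ has a point $P$ of infinite order.

This curve and the point $P$ are defined over $\bbF_q(t)$ for some $q$. At each place, the local points with non-singular reduction on our Weierstrass model form an open subgroup of a compact group, hence a subgroup of finite index. Only finitely many fibers are singular. So a non-zero multiple of $P$ is a section of $\calW^\sharp$, and it defines a closed point $z\in\Sigma$ over $(b,\gamma_1)$.

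Let $Z$ be a component of $\Sigma$ through $z$. By Lemma \ref{lem:dominant}, its function field is a finite extension of $\Frac R$. We embed it in $\Bbbk$ over $\Frac R$. The function $\gamma$ on $Z$ then becomes an element of $\Gamma(E)$ that is algebraic over $\Frac R$. Hence $G(\gamma)$ vanishes identically on $Z$. Evaluating at $z$ gives $G_b(\gamma_1)=0$, a contradiction.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems \ref{thm:rational} and \ref{thm:K3}]
Rational surfaces with an additive fiber were treated in Proposition \ref{prop:additivemain}. By Lemma \ref{lem:types}, in the remaining cases $E$ has an equation of type (R) or (K), and all its twists $E_\gamma$ have a singular fiber. By Theorem \ref{thm:jumps}, the set $\Gamma(E)$ is infinite, and Proposition \ref{prop:criterion} applies. A separable additive polynomial of degree $2^m$ defines a Galois cover with group $(\bbZ/2\bbZ)^m$ that is \'etale over $\bbA^1$. This gives Theorem \ref{thm:rational} (2).
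\end{proof}

To prove Corollary \ref{cor:applications}, we check that a separable base change does not lose moduli.

\begin{lemma}\label{lem:descent}
Let $S\to\bbP^1$ be a jacobian elliptic surface whose $j$-map is non-constant and separable, and let $\phi$ be separable. If the fibration $S_\phi\to\bbP^1$ can be defined over an algebraically closed subfield $\Bbbk_0\subset\Bbbk$, then so can $S\to\bbP^1$.
\end{lemma}

\begin{proof}
Choose the coordinate $u$ such that $E\otimes\Bbbk(u)$ comes from a curve $E'$ over $\Bbbk_0(u)$. Then $j\in\Bbbk_0(u)$. If $M/\Bbbk_0(j)$ is finite and separable, the Galois group of its normal closure does not change under the extension $\Bbbk/\Bbbk_0$. So every field between $\Bbbk(j)$ and $\Bbbk M$ comes from a field between $\Bbbk_0(j)$ and $M$.

In particular, $\Bbbk(t)=\Bbbk K_0$ for a field $K_0$ with $\Bbbk_0(j)\subset K_0\subset\Bbbk_0(u)$. Let $A$ be any elliptic curve over $K_0$ with invariant $j$. As $j\ne0$, the curve $E$ is the twist of $A$ by a separable extension $L/\Bbbk(t)$ of degree at most $2$. Similarly, $E'$ is the twist of $A$ by a separable extension $M/\Bbbk_0(u)$ of degree at most $2$. We have $L\subset\Bbbk M$, so $L$ comes from an extension of $K_0$. Hence $E$ comes from a twist of $A$ over $K_0$.
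\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:applications}]
In (1), the jacobian $J$ of the fibration is a rational elliptic surface \cite[Chapter 4]{CDL}. The base change by $\phi$ has jacobian $J_\phi$, and $\MW(J_\phi)$ acts faithfully by translations on its relatively minimal model. Now apply Theorem \ref{thm:rational} to $J$.

For (2), take an equation of type (K) whose $2+4+6+8+12=32$ coefficients are algebraically independent. By \eqref{eq:disc}, we have $1/j=a_6/a_1^6+h$, where $h$ does not involve $a_6$. The derivative of this function with respect to $t$ is non-zero, so the $j$-map is separable. Choose $\phi$ as in Theorem \ref{thm:K3}, and suppose that $S_\phi$ can be defined over an algebraically closed subfield $\Bbbk_0$. By Lemma \ref{lem:descent}, so can $S$. Placing the unique additive fiber over $\infty$ and writing it as $y^2=x^3$, we obtain an equation of type (K) for $S$ over $\Bbbk_0$.

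Two equations of type (K) for the same fibration differ by an affine change of $t$ and a substitution
\[
x\mapsto c^2x+p_3(t),\qquad y\mapsto c^3y+p_1(t)x+p_5(t),
\]
with $c\in\Bbbk^\times$ and $\deg p_i\le i$. These changes depend on $2+1+4+2+6=15$ parameters. Hence $\Bbbk_0$ has transcendence degree at least $32-15=17$.
\end{proof}

\end{document}
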